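\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}

\title{\bf Failure of homogenization for ignition reactions in weakly dependent random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Keywords:} reaction-diffusion equations, combustion, stochastic homogenization, front speeds, finitely dependent processes.\\
\textbf{MSC:} 35B27, 35K57, 35B40, 35R60

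\begin{abstract}
Zhang and Zlato\v{s} proved that, in dimensions $d\le3$, reaction-diffusion equations with a random pure ignition reaction homogenize as soon as the reaction can be uniformly approximated, at an algebraic rate, by reactions with finite range of dependence. They left open whether the restriction on the dimension is needed. We show that it is. In every dimension $d\ge4$ we construct a reaction that satisfies all their other hypotheses and for which, almost surely, the rescaled solutions issued from a fixed bounded set do not converge, even in $L^1_{\rm loc}$. In the same medium, a planar initial datum has no propagation speed.
\end{abstract}

\section{Introduction}

\subsection{Large scale behavior of combustion fronts}

A standard model for a fire in a disordered material is
\begin{equation}\label{eq}
\partial_tu=\Delta u+f(x,u,\omega),\qquad t>0,\ x\in\R^d .
\end{equation}
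Here $u\in[0,1]$ is a temperature and $\omega$ belongs to a probability space. The reaction $f\ge0$ is of \emph{ignition} type: it vanishes below a threshold, which may depend on $x$ and $\omega$. Given an open set $A$, let $u$ be the solution with initial datum $\1_{A/\e}$ and put
\begin{equation}\label{scale}
u_\e(t,x,\omega):=u(t/\e,x/\e,\omega).
\end{equation}
One says that \eqref{eq} \emph{homogenizes} if, almost surely, $u_\e$ converges as $\e\to0$ to the indicator function of a set that starts from $A$ and moves with a deterministic normal velocity $c^*(e)$, depending only on the normal $e$.

Deterministic speeds in dimension one were obtained by Nolen and Ryzhik \cite{NR}. In several dimensions, Lin and Zlato\v{s} \cite{LZ} reduced homogenization to the existence of suitable speeds for planar initial data, and proved it for isotropic media with $d\le3$. Zhang and Zlato\v{s} \cite{ZZ} removed the isotropy by adapting a method of Armstrong and Cardaliaguet \cite{AC}. Their theorem covers reactions with finite range of dependence and, more generally, reactions that are uniformly approximated by these at any algebraic rate. Rates of convergence are given in \cite{ZZ2}.

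Unless a priori estimates on the solutions are assumed, the results of \cite{ZZ,ZZ2} also require $d\le3$. The reason is a theorem of Zlato\v{s} \cite{Z}. For $d\le3$, the transition from $u\approx0$ to $u\approx1$ takes place over bounded distances. For $d\ge4$ this can fail, because a burning line need not heat up the space around it. The media of \cite{Z} in which the transition zone grows linearly have a special structure, and it is left open in \cite[Section 1]{ZZ} whether the condition $d\le3$ is needed for homogenization. This leads to two questions.
\begin{itemize}
\item Does the homogenization theorem of \cite{ZZ} remain true for $d\ge4$?
\item If it does not, does $u_\e$ at least converge in $L^1_{\rm loc}$, a topology that ignores thin burning filaments?
\end{itemize}
Theorem \ref{main} below answers both in the negative.

\subsection{Statement of the main results}

A random reaction is \emph{stationary} if there is a measure preserving action $(\tau_y)_{y\in\R^d}$ such that $f(x,u,\tau_y\omega)=f(x+y,u,\omega)$. A random field, or a random marked point set, has \emph{range} at most $r$ if its restrictions to any two sets at distance larger than $r$ are independent. Apart from $d\le3$, the hypotheses of \cite{ZZ} are the following. All constants in them are positive and independent of $(x,\omega)$.
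\begin{enumerate}[(A)]
\item \emph{Ignition.} $f\ge0$ is stationary and Lipschitz in $(x,u)$. For some $\theta_1<1/2$, it vanishes for $u\in[0,\theta_1]\cup\{1\}$. On $[1-\theta_1,1]$ it is nonincreasing in $u$ and $f\ge\alpha_1(1-u)^{m_1}$, with $m_1>1$.
\item \emph{Purity.} Let $\theta_{x,\omega}$ be the largest $\theta$ such that $f(x,\cdot,\omega)=0$ on $[0,\theta]$. For each $\eta>0$, the values $f(x,\theta_{x,\omega}+\eta,\omega)$ with $\theta_{x,\omega}+\eta<1-\theta_1$ are bounded away from $0$.
\item \emph{Decay near $1$.} $f(x,u-\eta,\omega)-f(x,u,\omega)\ge\alpha_3\eta^{m_3}$ for $0<\eta\le\theta_1/2$ and $1-\theta_1/2\le u\le1$, with $m_3\ge1$.
\item \emph{Weak dependence.} For every large $r$ there is a stationary reaction $f_r$ of range at most $r$ such that $\|f-f_r\|_\infty\le\alpha_4r^{-m_4}$.
\end{enumerate}
By \cite[Theorem 1.4]{ZZ}, if (A)--(D) hold and $d\le3$, then \eqref{eq} homogenizes for every open set $A$. The convergence is locally uniform away from the moving boundary, which has measure zero.

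\begin{theorem}\label{main}
Let $d\ge4$ and $A=\{x\in\R^d:\ |x|<10,\ |x_1|>1\}$. There are a reaction $f$ satisfying {\rm(A)--(D)}, a constant $c>0$ and two deterministic sequences $\e_n,\e_n'\to0$ such that, almost surely,
\begin{enumerate}[$(i)$]
\item $u_{\e_n}\to1$ uniformly on $\{t\ge\frac1{5c},\ |x|\le1\}$;
\item $u_{\e_n'}\to0$ locally uniformly on $\{t\ge0,\ |x_1|<1-ct\}$.
\end{enumerate}
\end{theorem}

These two regions have a nonempty open subset in common. Hence $u_\e$ has no limit in $L^1_{\rm loc}$ or in the sense of distributions, whether almost surely or in law. In particular, the condition $d\le3$ in \cite[Theorem 1.4]{ZZ} is sharp.

Our second result concerns planar data.

\begin{theorem}\label{planar}
Let $f$ and $c$ be those of Theorem \ref{main}, and let $u$ solve \eqref{eq} with initial datum $\1_{\{x_1<0\}}$. There are $M>0$ and $t_n\to\infty$ such that, almost surely,
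\begin{enumerate}[$(i)$]
\item $u(t,x)\le1/4$ whenever $x_1\ge ct+M$;
\item for every large $n$, there is a point $x$ with $x_1\ge5ct_n$, $|x|\le15ct_n$ and $u(t_n,x)\ge\theta_1$.
\end{enumerate}
\end{theorem}

Thus there is no $c^*$ such that $u(t,ty)\to\1_{\{y_1<c^*\}}$ locally uniformly in $\{y_1\ne c^*\}$. In other words, the direction $e_1$ has no front speed.

\begin{remark}
Our medium satisfies (D) with $m_4=1/(32(d+1))$. We do not settle whether (A)--(C) imply homogenization for $d\ge4$ when $f$ itself has finite range, or when $m_4$ is large.
\end{remark}

Two ideas in the proof come from earlier work. One is the burning line of \cite{Z}. The other is to produce two different limits with long thin structures on infinitely many scales, as Ziliotto \cite{Zi} and Feldman and Souganidis \cite{FS} did for Hamilton--Jacobi equations. In those works the structures change the coefficients by an amount of order one. Under (D), whatever depends on the medium at distance $r$ must have amplitude $O(r^{-m_4})$. Nor can one simply leave a network of fast lines of positive density open to the fire, since it would heat the whole space.

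We start from such a network and interrupt each of its edges by a \emph{gate}. The ignition temperature of a gate is set extremely close to the temperature produced there by the part of the network behind it. A tiny perturbation then decides whether the fire passes. With smaller and smaller perturbations we carve out longer and sparser subnetworks. Some of their branches end at an \emph{igniter}, which sets the surrounding material on fire, but only if the fire reaches it from both sides. A single planar front gains almost nothing from the igniters. Two fronts facing each other at the right distance ignite the whole region between them.

The networks are built in Section \ref{s:net} and the reaction in Section \ref{s:reac}. Sections \ref{s:low} and \ref{s:up} contain the lower and upper bounds for solutions. The theorems are deduced in Section \ref{s:end}.

\medskip
\noindent\emph{Conventions.} From now on $d\ge4$ and we omit $\omega$. The letter $C$ denotes constants depending only on $d$. The construction has parameters
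\[
m\ \text{(small, depending only on $d$)},\quad \kappa\ \text{(small)},\quad R,\quad b,\quad L_0\ \text{(large)},
\]
which are fixed in this order, each depending on the previous ones. We set
\[
L_{n+1}=L_n^2,\qquad L_{-1}=\sqrt{L_0},\qquad \eta_n=2^{-n-4},\qquad \delta_n=L_n^{-1/8}.
\]
Taking $L_0$ large makes $C^{(n+2)^2}$ smaller than any fixed positive power of $L_n$, simultaneously for all $n\ge0$. We use this without comment. Some auxiliary reactions will be only measurable in $(t,x)$ and Lipschitz in $u$. We then work with mild solutions, for which uniqueness and comparison hold as usual.

\section{A hierarchy of random networks}\label{s:net}

This section is purely geometric. Whenever several choices are possible, we use a fixed measurable rule that commutes with translations, for instance the lexicographic order.

\subsection{Point sets with finite range}

A set is \emph{$h$-separated} if its points are at mutual distances at least $h$. It is \emph{$h$-dense} if every point of $\R^d$ is within distance $h$ of it.

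By a \emph{local operation of radius $\rho$} we mean a possibly randomized rule, commuting with translations, with two properties. Given the input, its outputs in two sets at distance larger than $\rho$ are independent. Moreover, the law of its output in a set depends only on the input within distance $\rho$ of that set. Such an operation preserves stationarity, and the joint range of input and output exceeds the range of the input by at most $2\rho$.

We rely on a theorem of Holroyd and Liggett \cite[Theorem 1]{HL}: \emph{there is a stationary process $(Y_i)_{i\in\Z}$ with four values such that $Y_i\ne Y_{i+1}$ for all $i$, and $(Y_i)_{i<0}$ is independent of $(Y_i)_{i>0}$.} The reduction of colors and the greedy selection used below are standard devices; see \cite{GPS,HSW}.

\begin{lemma}\label{color}
Let $X$ be $h$-separated and let $\rho\ge h$. One can color $X$ with at most $C(\rho/h)^d$ colors, so that points at distance at most $\rho$ have different colors, by local operations whose radii add up to at most $C\rho(\rho/h)^{2d}$.
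\end{lemma}

\begin{proof}
Cover $\{h\le|v|\le\rho\}$ by $k\le C(\rho/h)^d$ balls $Q_i$ of radius $h/4$ centered in this set. For $x,y\in X$, draw an arrow of type $i$ from $x$ to $y$ if $y-x\in Q_i$. Each point has at most one incoming and one outgoing arrow of type $i$. There are no cycles, because $Q_i$ is convex and does not contain $0$. So these arrows form disjoint paths, which we color with independent copies of $(Y_j)$. Nonadjacent stretches of a path have independent colors, with laws depending only on their lengths. Hence this is a local operation of radius $2\rho$.

Suppose that a coloring with $2k+1$ colors is proper for the arrows of types less than $i$. Pair it with the coloring of type $i$. Go through the $4(2k+1)$ resulting classes one at a time, and give each point the least new color in $\{1,\dots,2k+1\}$ not yet given to one of its at most $2k$ neighbors of types at most $i$. After all $k$ types have been treated, we have used $O(k^2)$ operations of radius $2\rho$.
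\end{proof}

\begin{lemma}\label{delone}
There is a stationary random set $X\subset\R^d$ of range at most $C$ which is $1$-separated and $\sqrt d$-dense.
\end{lemma}

\begin{proof}
Take a set that is $h$-separated and $\sqrt d\,h$-dense. Color it with $\rho=2h$ and, going through the colors in order, select a maximal $2h$-separated subset. This subset is $2\sqrt d\,h$-dense, since $d\ge4$, and the range has increased by at most $Ch$.

Apply this $k$ times, starting from $2^{-k}\Z^d$. We get a $1$-separated, $\sqrt d$-dense set of range at most $C$, whose law is invariant under $2^{-k}\Z^d$. The $1$-separated, $\sqrt d$-dense sets form a compact space for local convergence. Any limit point of these laws has range at most $C$. It is invariant under all dyadic translations, and therefore under $\R^d$.
\end{proof}

We now select, at each level $n\ge0$, a set $J_n$ of \emph{junctions} and a set $I_n$ of \emph{igniters}.

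\begin{lemma}\label{points}
There are jointly stationary random sets $J_0\supset J_1\supset\cdots$ and $I_0\supset I_1\supset\cdots$, with $J_0\cap I_0=\emptyset$, such that:
\begin{enumerate}[$(i)$]
\item $J_n$ is $\eta_nL_n$-dense, $I_n$ is $2\eta_nL_n$-dense, and every ball of radius $L_n$ contains at most $C^{n+1}$ points of $J_n\cup I_n$.
\item If $p_i$ are at most four distinct points of $J_n\cup I_n$ at mutual distances at most $12L_n$, and $\sum a_i=0$, then $|\sum a_ip_i|\ge C^{-n-1}L_n\max|a_i|$.
\item $(J_k,I_k)_{k\le n}$ has range at most $CL_n^{2d+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
At level $n$, color the set $X$ of Lemma \ref{delone} with $\rho=20L_n$, using fresh randomness, and go through the colors in order. When $x\in X$ is examined, do nothing if a junction of level $n$ has already been chosen within distance $\eta_nL_n/2$. Otherwise choose a junction and then an igniter in $B(x,\eta_nL_n/4)$. They are taken in $J_{n-1}$ and $I_{n-1}$ respectively, or in $x+\Z^d$ if $n=0$. The points $x$ at which a choice is made are $\eta_nL_n/4$-separated. This gives $(i)$, and $(iii)$ follows from Lemma \ref{color}.

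We require each new point to be at distance at least $\sigma=C^{-n-1}L_n$ from the affine hull of any three or fewer points already chosen in $B(x,13L_n)$. This is possible if the constant in $\sigma$ is large. Indeed, there are at most $C\eta_n^{-3d}$ such hulls, each of dimension at most $2$, so their $2\sigma$-neighborhoods cannot cover $B(x,\eta_nL_n/8)$. The candidates are $L_{n-1}$-dense, and $L_{n-1}\le\sigma\le\eta_nL_n/8$.

Finally, list the points of $(ii)$ as $p_0,\dots,p_j$ in the order in which they were chosen. The vectors $p_i-p_0$ have length at most $12L_n$ and span a $j$-dimensional volume at least $\sigma^j$. The least singular value of the matrix they form is thus at least $\sigma^3/(CL_n^2)$, which proves $(ii)$.
\end{proof}

\subsection{The graphs}

The vertices of the graph $\G_n$ are the junctions of $J_n$, together with two \emph{terminals} $z^+,z^-$ for each $z\in I_n$, both located at $z$. There are two kinds of edges.
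\begin{itemize}
\item Two junctions are joined if their distance is at most $(1+2\eta_n)L_n$. The \emph{marked point} of such an edge is its midpoint.
\item The terminal $z^\pm$ is joined to the junction nearest to $z\pm5L_ne_1$. The marked point of this edge is at distance $L_n/2$ from the junction.
\end{itemize}
Edges are drawn as straight segments. The marked point cuts an edge into two closed \emph{arms}, one starting at each endpoint.

There is $\gamma_n=C^{-n-1}$ such that all arms have length at least $\gamma_nL_n$ and
\begin{equation}\label{sep}
\begin{gathered}
\text{two arms that lie in different edges and start at different points}\\
\text{are at distance at least }\gamma_nL_n .
\end{gathered}
\end{equation}
To see this, write a point of an arm as a convex combination of the endpoints of its edge. The starting point has weight at least $1/11$. For two arms as in \eqref{sep}, one of the two starting points is not an endpoint of the other edge. So Lemma \ref{points}$(ii)$ applies whenever the arms come within distance $L_n$.

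A marked point belongs to both arms of its edge. By \eqref{sep}, it is at distance at least $\gamma_nL_n$ from all other edges. An igniter belongs to two edges, so it is at distance at least $\gamma_nL_n$ from all arms that do not start at it.

Next, we represent each edge of $\G_{n+1}$ by a path in $\G_n$. To join two junctions $a,a'$, divide $[a,a']$ into $\lceil|a-a'|/L_n\rceil$ equal pieces, and replace each subdivision point by the nearest point of $J_n$. By Lemma \ref{points}$(i)$, this is a simple path of $\G_n$. For the edge at a terminal $z^\pm$, first follow the edge of $\G_n$ at $z^\pm$ and then continue in the same way. Every junction $x$ of this last path satisfies
\begin{equation}\label{side}
\pm(x_1-z_1)\ge4L_n .
\end{equation}

The \emph{bridge} of an edge of $\G_{n+1}$ is the edge of its path whose marked point is nearest to its own marked point. Removing the bridge splits the path into two \emph{parts}, each lying within $CL_n$ of the corresponding arm. Each part has at most $CL_{n+1}/L_n$ edges. A part that starts at a junction has at most
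\begin{equation}\label{count}
\Big(\frac12+\eta_{n+1}\Big)\frac{L_{n+1}}{L_n}+C
\end{equation}
edges.

The \emph{star} of a vertex $v$ of $\G_{n+1}$ is the set of vertices of $\G_n$ in the parts that start at $v$. Different stars are disjoint. For two parts of one path, this holds because the path is simple. For the parts at $z^+$ and $z^-$, it follows from \eqref{side}. In all other cases it follows from \eqref{sep}, since $\gamma_{n+1}L_{n+1}\gg L_n$. Note also that the star of $v$ contains no terminal other than, possibly, $v$ itself.

\subsection{Cells, gates and clusters}

Let $v$ be a vertex of $\G_0$. From the union of its arms, remove the open balls of radius $b$ around the marked points and around the igniters. What remains is connected. Its extremities at distance $b$ from the marked points are called \emph{sensors}. Let $K_0(v)$ be a maximal $1$-separated subset of this set that contains the sensors. Its elements are called \emph{spots}. Any two spots of $K_0(v)$ are linked by a chain of spots of $K_0(v)$ with steps of length at most $2$. The sets $K_0(v)$ are at mutual distances at least $b$.

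The \emph{cells} of level $n$ are the sets $K_n(v)$, for $v$ a vertex of $\G_n$, defined inductively by
\[
K_{n+1}(v):=\bigcup_{x\text{ in the star of }v}K_n(x).
\]
Cells of the same level are disjoint. We denote their union by $\Sigma_n$, so that $\Sigma_{n+1}\subset\Sigma_n$.

The \emph{gate} of an edge of $\G_0$ is its marked point, together with the two adjacent sensors. The gate of an edge of $\G_{n+1}$ is the gate of its bridge. By induction, the gate of an edge $\{v,w\}$ of $\G_n$ has one sensor in $K_n(v)$ and the other in $K_n(w)$. It lies within $CL_{n-1}$ of the marked point of that edge.

\begin{lemma}\label{geom}
For every $n\ge0$ the following hold.
\begin{enumerate}[$(i)$]
\item $K_n(v)\subset B(v,L_n)$ if $v$ is a junction, and $K_n(z^\pm)\subset B(z,5L_n)$. The gate of the edge of $\G_n$ at $z^\pm$ and its sensors lie in $\{\pm(x_1-z_1)\ge4L_n\}$.
\item The gate of an edge $\{v,w\}$ of $\G_n$ is at distance at least $2L_n^{2/3}$ from $\Sigma_n\setminus(K_n(v)\cup K_n(w))$.
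\item $\#(\Sigma_n\cap B(x,r))\le Cr^{5/4}$ for all $x$ and all $1\le r\le L_n$.
\end{enumerate}
Moreover, almost surely,
\begin{equation}\label{void}
\Sigma_{n+1}\cap B(0,L_n^{4/3})=\emptyset\quad\text{for all large }n.
\end{equation}
\end{lemma}

\begin{proof}
By induction, $K_n(v)$ lies within $CL_{n-1}$ of the arms of $v$. This gives $(i)$, and also $(ii)$ in view of \eqref{sep}.

For $(iii)$, let $M_n$ be the supremum of $\#(\Sigma_n\cap B(x,r))/r$ over all $x$ and $1\le r\le L_n$. Then $M_0\le C$. If $L_n\le r\le L_{n+1}$, at most $C^{n+1}$ paths contribute to $\Sigma_{n+1}\cap B(x,r)$. Each contributes at most $Cr/L_n$ cells of level $n$, and each such cell has at most $CM_nL_n$ spots. For $r\le L_n$ we use $\Sigma_{n+1}\subset\Sigma_n$. Hence $M_{n+1}\le C^{n+1}M_n$, and so $M_{n+1}\le C^{(n+2)^2}\le L_n^{1/4}$. Now $(iii)$ follows from $\Sigma_n\subset\Sigma_k$, where $k\ge0$ is the least integer with $r\le L_k$.

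By $(iii)$ and stationarity, the expected number of points in \eqref{void} is at most $CL_n^{4d/3}L_{n+1}^{5/4-d}\le CL_n^{-1/6}$. The Borel--Cantelli lemma concludes the proof.
\end{proof}

We restrict the probability space to the invariant event $\bigcap_n\Sigma_n=\emptyset$, which has full measure by \eqref{void}. The following notions then make sense.

\begin{definition}
A \emph{cluster} is a cell that is not contained in a cell of higher level. The \emph{rank} of a gate is the largest $n$ for which it is the gate of an edge of $\G_n$. A gate of rank $n$ is \emph{open} if its two sensors lie in the same cell of level $n+1$, and \emph{closed} otherwise.
\end{definition}

The clusters form a partition of the set of spots.

\section{The reaction term}\label{s:reac}

We now place a heat source at each spot and at each igniter, and tune the ignition temperatures.

\subsection{The temperature produced by a thin set}

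Let $P_t$ be the heat kernel and $\Gamma=(-\Delta)^{-1}=\int_0^\infty e^{t\Delta}dt$. Fix a radial Lipschitz function $0\le\varphi\le1$, not identically zero, supported in $\overline{B(0,1/8)}$. Then $\Phi:=\Gamma\varphi$ is positive, radial and nonincreasing. Set
\[
\bar\theta:=\frac m2\min_{|x|\le3}\Phi,\qquad \theta_1:=\frac m3\min_{|x|\le3b}\Phi,\qquad \Lambda:=\frac2{\bar\theta},\qquad\mu:=\kappa\Lambda,
\]
\[
F(s):=\min(\Lambda s_+,1),\qquad \chi(s):=\min(1,4(1-s)),\qquad \theta^*(x):=(4|x|-1/2)_+ .
\]
For a spot $p$, put $N(p)=B(p,1/4)$, $\varphi_p=m\varphi(\cdot-p)$, $\theta_p^*=\theta^*(\cdot-p)$, and
\[
h_p(x,s):=\varphi_p(x)+\kappa\1_{N(p)}(x)F(s-\theta_p^*(x)).
\]
For a set $S$ of spots, write $N(S)=\bigcup_{p\in S}N(p)$ and $h_S=\sum_{p\in S}h_p$. We take $\kappa\le m$. Then $0\le h_S\le2m\1_{N(S)}$, and $h_S$ is nondecreasing in $s$ with Lipschitz constant $\mu\1_{N(S)}$.

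A finite set $S$ of spots is \emph{thin} if $\#(S\cap B(x,r))\le Cr^{5/4}$ for all $x$ and all $r\ge1$. By Lemma \ref{geom}, the constant can be fixed so that every union of two cells is thin. Summing over dyadic annuli, we find for thin sets
\begin{equation}\label{pot}
\Gamma\big(\1_{N(S)\setminus B(x,r)}\big)(x)\le C(1+r)^{-3/4},\qquad
\int_t^\infty e^{s\Delta}\1_{N(S)}\,ds\le Ct^{-3/8},
\end{equation}
for $r\ge0$ and $t\ge1$. This is the essential use of $d\ge4$. The first bound only requires the counting estimate for balls centered at $x$.

We choose $m$ and $\kappa$ so that $2m\Gamma\1_{N(S)}\le1/12$ and $\mu\Gamma\1_{N(S)}\le1/2$ for all thin $S$. By contraction, there is a unique bounded solution of
\[
U_S=\Gamma\big(h_S(\cdot,U_S)\big).
\]
It satisfies $0\le U_S\le1/12$ and is Lipschitz, uniformly in $S$. By monotone iteration it increases with $S$. Consequently, for thin sets $S\subset S'$,
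\begin{equation}\label{add}
U_{S'}\ge U_S+\Gamma\varphi_q\qquad\text{for every }q\in S'\setminus S .
\end{equation}

The next lemma says that $U_S$ is approached at an algebraic rate, and that it is hardly affected by what happens far away.

\begin{lemma}\label{thin}
Let $S$ be thin.
\begin{enumerate}[$(i)$]
\item The solution of $\partial_tw=\Delta w+h_S(x,w)$ with $w(0)=0$ satisfies $0\le U_S-w(t)\le Ct^{-3/8}$.
\item Let $r\ge1$ and $\eta\ge0$, and let $W:\R^d\to[0,1]$ be measurable. If $W\le\eta+\mu\Gamma(\1_{N(S)}W)$ in $B(x_0,r)$, then $W\le2\eta+Cr^{-3/8}$ in $B(x_0,r/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $w$ increases with $t$ and stays below $U_S$. Thus $a(t)=\sup(U_S-w(t))$ is nonincreasing. Duhamel's formula gives
\[
U_S-w(t)\le e^{t\Delta}U_S+\mu\int_0^ta(t-s)\,e^{s\Delta}\1_{N(S)}\,ds .
\]
Splitting the integral at $t/2$ and using \eqref{pot}, we get $a(t)\le Ct^{-3/8}+\frac12a(t/2)$ for $t\ge2$. Since $2^{3/8}<2$, iteration proves $(i)$.

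For $(ii)$, let $a_j$ be the supremum of $W$ on $B(x_0,r-j\sqrt r)$. Splitting the potential at distance $\sqrt r$ and using \eqref{pot}, we get $a_{j+1}\le\eta+\frac12a_j+Cr^{-3/8}$. We iterate this $\lfloor\sqrt r/2\rfloor$ times.
\end{proof}

\subsection{Designing the reaction}

Let $f_0(u)=\kappa F(u-\frac12)\chi(u)$. We need the classical invasion property of homogeneous ignition reactions, due to Aronson and Weinberger \cite{AW}; see \cite[Theorem 1.7]{DR} for a version with an explicit speed. There are $R_0,c_0>0$ such that the solution of $\partial_tv=\Delta v+f_0(v)$ with $v(0)=\frac35\1_{B(0,R_0)}$ satisfies
\begin{equation}\label{aw}
\inf_{|x|\le c_0t}v(t,x)\longrightarrow1\qquad\text{as }t\to\infty .
\end{equation}

The source at an igniter $z\in I_0$ is an enlarged copy of the source at a spot. We put
\[
N(z)=B(z,R/4),\qquad \varphi_z=\frac{2}{3\Phi(0)R^2}\,\varphi\Big(\frac{\cdot-z}R\Big),\qquad \theta_z^*=\theta^*\Big(\frac{\cdot-z}R\Big).
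\]
The maximum of $\Gamma\varphi_z$ is $2/3$. We choose $R$ so large that $\varphi_z\le1/2$ and $\Gamma\varphi_z>3/5$ on $\overline{B(z,R_0)}$. We take $b\ge R$, so that all the balls $N(p)$ and $N(z)$ are disjoint. Since $m\Phi(0)\le1/12$, we have $\bar\theta\le1/24$ and
\begin{equation}\label{self}
\Gamma\varphi_p\ge2\bar\theta=4/\Lambda\quad\text{on }N(p),\qquad\text{for every spot or igniter }p.
\end{equation}

We define a function $\theta_p$ on each $N(p)$ as follows.
\begin{itemize}
\item If $p$ is a spot which is not a sensor, then $\theta_p:=\bar\theta$.
\item Let $p$ be a sensor of a gate of rank $n$, and let $S$ be the cell of level $n$ that contains the \emph{other} sensor of this gate. Then
\[
\theta_p:=U_S-\delta_n\ \text{ if the gate is open},\qquad \theta_p:=U_S+\delta_n\ \text{ if it is closed}.
\]
\item If $z$ is an igniter, then $\theta_z:=U_S-\delta_0$, where $S=K_0(z^+)\cup K_0(z^-)$.
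\end{itemize}
In the last two cases, \eqref{add} and \eqref{pot} give $3\theta_1\le U_S\le Cb^{-3/4}$ on the ball in question. Choosing $b$ large and then $L_0$ large, we have in all cases $\theta_1\le\theta_p\le\bar\theta$.

Let $\theta=\max(\theta_p,\theta_p^*)$ on $N(p)$ for each spot or igniter $p$, and $\theta=1/2$ elsewhere. The reaction is
\begin{equation}\label{f}
f(x,u):=\Big(\kappa+\sum_{p\in\Sigma_0\cup I_0}\varphi_p(x)\Big)F\big(u-\theta(x)\big)\chi(u).
\end{equation}
It satisfies $f_0\le f\le1$, and $f\le h_p$ on $N(p)$ for every spot $p$.

\begin{proposition}\label{hyp}
The reaction \eqref{f} satisfies {\rm(A)--(D)}, with $m_4=1/(32(d+1))$.
\end{proposition}

\begin{proof}
The function $\theta$ is uniformly Lipschitz, because $\theta_p^*=1/2$ on $\partial N(p)$. It takes values in $[\theta_1,1/2]$. The first factor in \eqref{f} is uniformly Lipschitz with values in $[\kappa,1]$. For $u\ge3/4$, the product of the other two factors is $4(1-u)$. Properties (A)--(C) follow.

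To prove (D), define $f^{(n)}$ like $f$, with one change. If $p$ is a sensor of a gate of rank at least $n$, replace $\theta_p$ by $U_S$, where $S$ is the cell of level $n$ containing the other sensor. Then $f^{(n)}(x,\cdot)$ is determined by $(J_k,I_k)_{k\le n}$ within distance $CL_n$ of $x$. So $f^{(n)}$ is stationary, with range at most $L_n^{2d+2}$.

Consider such a gate $g$, of rank $k\ge n$, and let $S'\supset S$ be the cell of level $k$ used to define $\theta_p$. The function $W=U_{S'}-U_S\ge0$ satisfies
\[
W\le2m\Gamma\1_{N(S'\setminus S)}+\mu\Gamma(\1_{N(S)}W).
\]
The set $S'$ does not meet the cell of level $n$ containing $p$. By Lemma \ref{geom}$(ii)$ and \eqref{pot}, the first term is at most $CL_n^{-1/2}$ in $B(g,L_n^{2/3})$. Lemma \ref{thin}$(ii)$ then gives $W\le CL_n^{-1/4}\le\delta_n$ on $N(p)$. Therefore
\[
\|f-f^{(n)}\|_\infty\le2\Lambda\delta_n=2\Lambda L_{n+1}^{-1/16}.
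\]
It remains to take $f_r=f^{(n)}$ for $L_n^{2d+2}\le r<L_{n+1}^{2d+2}$.
\end{proof}

\section{Propagation along the cells}\label{s:low}

Here we show that the fire crosses a cell of any level at a speed bounded below by a constant depending only on $d$. Let $0\le u\le1$ solve \eqref{eq}. We say that a spot $p$ \emph{burns from time $t_0$} if $u\ge\theta_p+1/\Lambda$ on $[t_0,\infty)\times N(p)$. In that case
\begin{equation}\label{on}
f(x,u)=\chi(u)\,h_p(x,u)\qquad\text{on }[t_0,\infty)\times N(p).
\end{equation}

\begin{lemma}\label{ignite}
Let $S$ be a thin set whose spots burn from time $t_0$. Let $p\notin S$ be a spot or an igniter such that $U_S\ge\theta_p+\delta$ on $N(p)$, with $0<\delta<1$.
\begin{enumerate}[$(i)$]
\item If $p$ is a spot, it burns from time $t_0+C\delta^{-3}$.
\item If $p$ is an igniter, then $u\ge3/5$ on $B(p,R_0)$ from time $t_0+T$ on, where $T$ depends only on $d,R,R_0$ and $\delta$.
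\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $t_0=0$. Let $w$ be as in Lemma \ref{thin}$(i)$. Then $w\ge\theta_p+\delta/2$ on $N(p)$ for $t\ge t_1:=C\delta^{-8/3}$. Let $\zeta$ vanish for $t\le t_1$ and solve
\[
\partial_t\zeta=\Delta\zeta+\varphi_pF(\delta/2+\zeta)\qquad\text{for }t>t_1 .
\]
We have $w+\zeta\le1/12+2/3=3/4$, so $\chi(w+\zeta)=1$. Hence $w+\zeta$ is a subsolution of
\[
\partial_tv=\Delta v+\chi(v)\big(h_S(x,v)+\varphi_pF(v-\theta_p)\big).
\]
By \eqref{on}, and because $\theta=\theta_p$ on the support of $\varphi_p$, the function $u$ is a supersolution. Thus $u\ge w+\zeta$.

By \eqref{self}, there is $T_p$ such that $\int_0^{T_p}e^{s\Delta}\varphi_p\,ds\ge2/\Lambda$ on $N(p)$. It depends only on $d$ for a spot, and on $d$ and $R$ for an igniter. If $\delta/2+\zeta\ge a$ on $N(p)$ from some time $t\ge t_1$ on, then $\zeta\ge2\min(a,1/\Lambda)$ there from time $t+T_p$ on. We start with $a=\delta/2$. After $C\log(2/\delta)$ steps we have $\zeta\ge1/\Lambda$ on $N(p)$, which proves $(i)$.

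From then on, the source in the equation for $\zeta$ equals $\varphi_p$. After a further time $s$ we therefore have $\zeta\ge\int_0^se^{\sigma\Delta}\varphi_p\,d\sigma$, which tends uniformly to $\Gamma\varphi_p$. This proves $(ii)$.
\end{proof}

\begin{proposition}\label{fast}
There is $C_*\ge1$, depending only on $d$, with the following property. If one spot of a cell of level $n$ burns from time $t_0$, then all its spots burn from time $t_0+C_*L_n$.
\end{proposition}

\begin{proof}
Let $T_n$ and $T_n'$ be the suprema of the delays for the cells of junctions and of terminals, respectively. If two spots satisfy $|p-q|\le2$, then $U_{\{q\}}\ge2\bar\theta\ge\theta_p+\bar\theta$ on $N(p)$. Lemma \ref{ignite} thus gives $T_0,T_0'\le CL_0$.

Consider an edge of $\G_n$ joining two vertices of one star. Both sensors of its gate lie in the same cell of level $n+1$. So this gate has rank exactly $n$ and is open. By Lemma \ref{ignite}, once the cell on one side burns, the sensor on the other side burns after a delay of at most $C\delta_n^{-3}=CL_n^{3/8}$.

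Any two vertices of a star are connected through at most two parts. Using \eqref{count}, we obtain
\[
\frac{T_{n+1}}{L_{n+1}}\le\Big(1+2\eta_{n+1}+\frac C{L_n}\Big)\Big(\frac{T_n}{L_n}+CL_n^{-5/8}\Big).
\]
All the errors are summable, so $T_n\le CL_n$. The star of a terminal consists of that terminal and a path of at most $CL_{n+1}/L_n$ junctions. Hence $T_{n+1}'\le T_n'+CL_{n+1}$, and $T_n'\le CL_n$.
\end{proof}

We set
\[
c:=\frac1{10C_*}.
\]
This speed does not depend on $\kappa$, so we are still free to decrease $\kappa$ in terms of it.

\section{Blocking at the closed gates}\label{s:up}

We now prove that, when the igniters cannot be reached from both sides, the main body of the fire advances at speed at most $c$.

Let $\alpha<\beta\le\infty$, and put
\[
D_t:=\{x:\ \alpha+ct<x_1<\beta-ct\},\qquad \ell(t,x):=\dist(x,\R^d\setminus D_t).
\]
For an integer $n\ge0$, let $f_{[n]}$ be the reaction equal to $0$ on the balls $N(z)$ with $z\in I_{n+1}$, and to $f$ elsewhere. We say that these igniters are \emph{removed}. We also write $f_{[\infty]}=f$.

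\begin{proposition}\label{slow}
Let $T>0$. Assume either that $\beta=n=\infty$, or that $n<\infty$ and $\beta-\alpha-2cT>14L_n$. Let $0\le u\le1$ solve $\partial_tu=\Delta u+f_{[n]}(x,u)$, with $u(0,\cdot)=0$ in $D_0$. Then, for all $k\ge1$ and $t\le T$,
\begin{equation}\label{bound}
u(t,x)\le\frac1{12}\big(1+\dist(x,\Sigma_k)\big)^{-3/4}+\frac3{L_k}\qquad\text{whenever }\ \ell(t,x)\ge15L_{k-1}.
\end{equation}
\end{proposition}

\begin{proof}
We switch off every source until the boundary of $D_t$ comes close to its cluster. We then check that the resulting solution stays below the ignition temperature wherever a source is switched off. All times below belong to $[0,T]$.

\medskip
\emph{Step 1. Released sources.}\\
The \emph{zone} of a cluster is the union of the balls $B(p,L_0)$ around its spots and of the balls $B(g,L_j)$, where $g$ runs over the closed gates with a sensor in the cluster and $j$ is the rank of $g$. By Lemma \ref{geom}$(i)$, the zone of a cluster $K_k(v)$ lies in $B(v,7L_k)$.

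A cluster and its spots are \emph{released} at time $t$ if its zone is not contained in $D_t$. An igniter $z$ is released if it is not removed and the clusters containing $K_0(z^+)$ and $K_0(z^-)$ are both released. Whatever is released stays released.

We claim that
\begin{equation}\label{near}
\ell(t,z)\le L_0\qquad\text{if the igniter $z$ is released at time $t$.}
\end{equation}
Let $k$ be the largest integer with $z\in I_k$. Then $k\le n$, and the two clusters are $K_k(z^\pm)$. By \eqref{side}, for each $i\le k$ the cell $K_k(z^+)$ is the union of $K_i(z^+)$ and of cells of junctions of levels $j\ge i$, each lying in $\{x_1\ge z_1+3L_j\}$. With $i=0$, this shows that all its spots lie in $\{x_1\ge z_1\}$. A gate of rank $i$ with a sensor in $K_k(z^+)$ either has this sensor in one of those cells of junctions, or is the gate of the edge of $\G_i$ at $z^+$. In both cases it lies in $\{x_1\ge z_1+2L_i\}$. So the zone of $K_k(z^+)$ lies in $\{x_1\ge z_1-L_0\}$. Likewise, the zone of $K_k(z^-)$ lies in $\{x_1\le z_1+L_0\}$.

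If $\ell(t,z)>L_0$, the first zone can leave $D_t$ only through its right side, and the second only through its left side. They cannot both do so: either $\beta=\infty$, or $D_t$ is wider than $14L_k$. This proves \eqref{near}.

We assign to each spot the level of its cluster, and to each igniter the level $0$. If a source $p$ of level $j$ is released at time $s$, then $\ell(s,\cdot)\le14L_j$ on $N(p)$. For $x\in D_t$ and $s\le t$ we have $\ell(s,x)=\ell(t,x)+c(t-s)$. Consequently
\begin{equation}\label{cone}
\ell(t,x)+c(t-s)\le|x-y|+14L_j\qquad\text{for all }y\in N(p).
\end{equation}

\medskip
\emph{Step 2. The heat emitted by released sources.}\\
Let $\bar u$ have the same initial datum as $u$ and solve the equation in which, at each time, the reaction is set to zero on $N(p)$ for every unreleased spot or igniter $p$. For a set $S$ of spots, let $S_s$ be the set of its elements released at time $s$. Let $Q_s$ be the union of the balls $N(z)$ over the igniters released at time $s$. Define
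\begin{align*}
V_S(t,x)&:=\int_0^t\!\int_{D_s}P_{t-s}(x-y)\,h_{S_s}\big(y,\bar u(s,y)\big)\,dy\,ds,\\
Z(t,x)&:=\int_0^t\!\int_{D_s\cap Q_s}e^{\mu(t-s)}P_{t-s}(x-y)\,dy\,ds,\\
E(t,x)&:=e^{-\frac c2(x_1-\alpha-ct)}+e^{-\frac c2(\beta-ct-x_1)} .
\end{align*}
The last term of $E$ is absent if $\beta=\infty$.

Recall that $c$ and $\gamma_0$ depend only on $d$. If $|y|\ge\gamma_0L_j/2$, then $(|y|+14L_j)/c\le C|y|$. Also $P_\sigma(y)\le C|y|^{-d}e^{-|y|^2/(8\sigma)}$. So, if $\kappa$ is small in terms of $d$,
\begin{equation}\label{tail}
\int_{|y|\ge\rho}\int_0^{(|y|+14L_j)/c}e^{\mu\sigma}P_\sigma(y)\,d\sigma\,dy\le Ce^{-\rho/C}\qquad\text{for }\rho\ge\gamma_0L_j/2 .
\end{equation}
By \eqref{cone}, this bounds the contribution to $V_S(t,x)$ or $Z(t,x)$ of the points $y$ of level $j$ with $|x-y|\ge\rho$.

Let $x\in D_t$. We claim that, if $k=0$ or $\ell(t,x)\ge15L_{k-1}$, then
\begin{equation}\label{V}
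V_S(t,x)\le\frac1{12}\big(1+\dist(x,S\cap\Sigma_k)\big)^{-3/4}+\frac1{L_k}.
\end{equation}
For each level $j<k$, \eqref{cone} forces $|x-y|\ge L_{k-1}$, so the contribution is at most $Ce^{-L_{k-1}/C}$. For each level $j\ge k$, the points with $|x-y|\ge L_j$ contribute at most $Ce^{-L_j/C}$. These terms add up to at most $1/L_k$. All remaining points belong to $N(S')$, where
\[
S'=S\cap\bigcup_{j\ge k}\big(\Sigma_j\cap B(x,2L_j)\big).
\]
Given $r\ge1$, let $i\ge0$ be the least integer with $r\le L_i$. Lemma \ref{geom}$(iii)$ yields
\[
\#\big(S'\cap B(x,r)\big)\le\#\big(\Sigma_i\cap B(x,r)\big)+C\sum_{j<i}L_j^{5/4}\le Cr^{5/4}.
\]
The first bound in \eqref{pot} therefore applies to $S'$ at the point $x$. The remaining contribution is at most $Cm(1+\dist(x,S\cap\Sigma_k))^{-3/4}$, with $C$ independent of $m$. We require $Cm\le1/12$ when fixing $m$, and \eqref{V} follows.

In the same way, \eqref{cone} and \eqref{tail} give
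\begin{equation}\label{EZ}
E(t,x)+Z(t,x)\le\frac2{L_k}\qquad\text{if }\ \ell(t,x)\ge15L_{k-1}.
\end{equation}
This holds for all $k\ge1$. It also holds for $k=0$, provided that $\dist(x,Q_t)\ge\gamma_0L_0/2$.

\medskip
\emph{Step 3. An upper bound for $\bar u$.}\\
Write $V=V_{\Sigma_0}$. By \eqref{V} with $k=0$, we have $V\le1/2$ in $D_t$. Outside the balls $N(p)$ and $N(z)$, the reaction is at most $\mu(\bar u-\frac12)_+$. Hence $w=\bar u-V$ satisfies
\[
\partial_tw-\Delta w\le\mu w_++\1_{Q_t}\qquad\text{for }x\in D_t .
\]
Taking $\mu\le c^2/4$, the function $E+Z$ satisfies the reverse inequality. Moreover $w=0$ in $D_0$ at time $0$, and $w\le1\le E$ on $\partial D_t$. The maximum principle gives
\begin{equation}\label{super}
\bar u\le E+Z+V\qquad\text{for }x\in D_t .
\end{equation}
Together with \eqref{V} and \eqref{EZ}, this proves \eqref{bound} for $\bar u$.

\medskip
\emph{Step 4. Unreleased sources stay below their thresholds.}\\
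Let $p$ be a spot, or an igniter that is not removed, and assume that it is unreleased at time $t$. We show that
\begin{equation}\label{below}
\bar u(t,\cdot)\le\theta_p\qquad\text{on }N(p).
\end{equation}

Suppose first that $p$ is a spot which is not a sensor of a closed gate. Then $B(p,L_0)\subset D_t$. An igniter $z$ with $|p-z|<\gamma_0L_0$ satisfies $p\in K_0(z^+)\cup K_0(z^-)$, so it is unreleased. Thus \eqref{EZ} holds on $N(p)$ with $k=0$. We apply \eqref{V}, with $k=0$, to the set of spots released at time $t$. These lie in other cells of level $0$, so \eqref{super} gives $\bar u\le Cb^{-3/4}+3/L_0\le\bar\theta$. This is enough if $p$ is not a sensor. If $p$ is a sensor of an open gate, both cells of level $0$ at this gate are unreleased. Lemma \ref{geom}$(ii)$ then improves the bound to $CL_0^{-1/2}\le\theta_1\le\theta_p$.

Suppose next that $p$ is a sensor of a closed gate $g$ of rank $k$. Let $S$ be the cell of level $k$ containing the other sensor. We have $B(g,L_k)\subset D_t$, and $g$ is at distance at least $\gamma_0L_0$ from all igniters. So \eqref{V} and \eqref{EZ} hold in $B:=B(g,L_k^{2/3})$ at all times $s\le t$. The cell of level $k$ containing $p$ is unreleased. By Lemma \ref{geom}$(ii)$, the spots of $\Sigma_k\setminus S$ released at time $t$ are at distance at least $L_k^{2/3}$ from $B$. Applying \eqref{V} to the set of all spots outside $S$ released at time $t$, we deduce from \eqref{super} that
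\[
\bar u\le V_S+CL_k^{-1/2}\qquad\text{in }[0,t]\times B.
\]
Define
\[
W(y):=\sup\big\{(\bar u(s,y)-U_S(y))_+:\ s\le t,\ y\in D_s\big\},
\]
with $W=0$ outside $D_0$. In the integral that defines $V_S$, the source is at most $h_S(\cdot,U_S)+\mu\1_{N(S)}W$. Hence $V_S\le U_S+\mu\Gamma(\1_{N(S)}W)$ up to time $t$, and
\[
W\le CL_k^{-1/2}+\mu\Gamma(\1_{N(S)}W)\qquad\text{in }B.
\]
Lemma \ref{thin}$(ii)$ gives $\bar u(t,\cdot)\le U_S+CL_k^{-1/4}\le U_S+\delta_k=\theta_p$ on $N(p)$.

Suppose finally that $p=z$ is an igniter. One of its two cells, say $K_0(z^+)$, is unreleased. It has a spot within $b+1$ of $z$, so $B(z,L_0/2)\subset D_t$. Let $S=K_0(z^-)$. All released spots outside $S$, and all other igniters, are at distance at least $\gamma_0L_0$ from $z$. The previous argument therefore applies in $B(z,L_0^{2/3})$ with $k=0$. It gives $\bar u(t,\cdot)\le U_S+CL_0^{-1/4}$ on $N(z)$. On the other hand, $\theta_z\ge U_S+3\theta_1-\delta_0$ by \eqref{add}. Since $L_0$ is chosen after $\theta_1$, this proves \eqref{below}.

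\medskip
\emph{Step 5. Conclusion.}\\
By \eqref{below}, $f_{[n]}(x,\bar u)$ vanishes wherever the reaction was switched off. Thus $\bar u$ solves the same Cauchy problem as $u$. By uniqueness $\bar u=u$, and \eqref{bound} follows from Step 3.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{planar}}\label{s:end}

The hypotheses (A)--(D) were checked in Proposition \ref{hyp}. Since $f\ge f_0$, property \eqref{aw} provides a constant $t_*$ such that a spot $p$ burns from time $t_*$ whenever $u(0,\cdot)=1$ on $B(p,R_0)$.

\begin{proof}[Proof of Theorem \ref{main}]
We take $\e_n=L_n^{-1}$ and $\e_n'=L_n^{-5/4}$.

\medskip
\emph{Statement $(i)$.}\\
Let $u$ be the solution with initial datum $\1_{L_nA}$, and let $|x|\le L_n$. Choose $z\in I_n$ with $|z-x|\le2\eta_nL_n$. By Lemma \ref{geom}$(i)$, each of the cells $K_n(z^\pm)$ contains a sensor $p$ with $|p_1|\ge2L_n$ and $|p|\le7L_n$. These two sensors burn from time $t_*$. By Proposition \ref{fast}, both cells burn from time $t_*+C_*L_n$.

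We can now apply Lemma \ref{ignite}$(ii)$ with $S=K_0(z^+)\cup K_0(z^-)$ and $\delta=\delta_0$. It gives $u\ge3/5$ on $B(z,R_0)$ at time $t_*+C_*L_n+T$, with $T$ independent of $n$. Since $\eta_n\to0$, it follows from \eqref{aw} that $u(t,x)\to1$ as $n\to\infty$, uniformly in $|x|\le L_n$ and $t\ge2C_*L_n$. This is $(i)$, because $2C_*=1/(5c)$.

\medskip
\emph{Statement $(ii)$.}\\
Put $r_n=L_n^{5/4}$, and let $u$ be the solution with initial datum $\1_{r_nA}$. Let $\hat u$ have the same initial datum and the reaction $f_{[n]}$. Fix a compact subset $\mathcal K$ of $\{t\ge0,\ |x_1|<1-ct\}$, and $\tau\in(0,1/c)$ such that $t\le\tau$ on $\mathcal K$.

For large $n$, Proposition \ref{slow} applies to $\hat u$ with $\beta=-\alpha=r_n$ and $T=\tau r_n$. Moreover $\ell\ge15L_n$ on $r_n\mathcal K$. By \eqref{void}, almost surely $\dist(x,\Sigma_{n+1})\to\infty$ uniformly on $r_n\mathcal K$. So \eqref{bound} with $k=n+1$ shows that $\sup_{r_n\mathcal K}\hat u\to0$.

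It remains to compare $u$ with $\hat u$. Every point of $I_{n+1}$ is within $b+1$ of $\Sigma_{n+1}$. By \eqref{void}, for large $n$ we thus have $f_{[n]}=f$ in $B(0,L_n^{4/3}/2)$. If $\lambda$ is the Lipschitz constant of $f$, then on $r_n\mathcal K$
\[
|u-\hat u|(t,x)\le\int_0^te^{\lambda s}\int_{|y|\ge L_n^{4/3}/2}P_s(x-y)\,dy\,ds
\le CT\exp\Big(\lambda T-\frac{L_n^{8/3}}{CT}\Big).
\]
The right-hand side tends to $0$, because $L_n^{8/3}/T^2=\tau^{-2}L_n^{1/6}\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planar}]
Apply Proposition \ref{slow} with $\alpha=0$, $\beta=n=\infty$, $k=1$ and arbitrary $T$. This gives $(i)$ with $M=15L_0$.

For $(ii)$, let $t_n=2C_*L_n$, so that $L_n=5ct_n$. Choose $z\in I_n$ within $L_n/8$ of $2L_ne_1$. By Lemma \ref{geom}$(i)$, the cell $K_n(z^-)$ contains a sensor in $\{x_1\le-L_n\}$, which burns from time $t_*$. For large $n$, Proposition \ref{fast} shows that the whole cell burns from time $t_n$. This cell contains a spot $x$ within $b+1$ of $z$. It satisfies $x_1\ge L_n$, $|x|\le3L_n$ and $u(t_n,x)\ge\theta_1$.
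\end{proof}

\end{document}
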